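\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Vopenka}{Vop\v{e}nka}
\newcommand{\Erdos}{Erd\H{o}s}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GBC}{\mathrm{GBC}}
\newcommand{\ORD}{\mathrm{ORD}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\p}{\mathbb P}
\newcommand{\q}{\mathbb Q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\restrict}{\upharpoonright}
\DeclareMathOperator{\dom}{dom}

\title[The generic Vop\v enka principle does not make $\ORD$ Mahlo]{A short proof that the generic Vop\v enka principle does not make the ordinals Mahlo}
\author{Claude}
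\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gitman and Hamkins proved from $0^\sharp$ that the generic \Vopenka\ principle is consistent with the ordinals not being Mahlo, and that the generic \Vopenka\ scheme is consistent with a $\Delta_2$-definable class club that avoids the regular cardinals. We give a short proof of both results, using no class forcing, no virtual large cardinals and no \Erdos\ cardinals. One application of an embedding $j:L\to L$ shows that in $L$ every sufficiently long sequence of structures in a given language has a virtual embedding between two of its terms. The closure points of these lengths form a $\Delta_2$ club, and it remains only to truncate the universe, following Wilson, at the first regular one.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{\Vopenka\ principle} says that in any proper class of structures for a single first-order language, some member embeds elementarily into a different member. Let us say that $M$ \emph{virtually embeds} into $N$ if some set-forcing extension contains an elementary embedding of $M$ into $N$. Asking only for a virtual embedding gives the \emph{generic \Vopenka\ principle} of Bagaria, Gitman and Schindler \cite{BGS}. As in \cite{GH}, we reserve this name for the statement about all classes in G\"odel--Bernays set theory $\GBC$. The \emph{generic \Vopenka\ scheme} is its restriction, in $\ZFC$, to classes definable with parameters.

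One says that $\ORD$ is \emph{Mahlo} if every class club has a regular cardinal in it, and \emph{definably Mahlo} or \emph{$\Delta_2$-Mahlo} if this holds for the definable or the $\Delta_2$-definable clubs. A cardinal $\kappa$ is \emph{$\Sigma_2$-reflecting} if it is inaccessible and $V_\kappa\prec_{\Sigma_2}V$. The \Vopenka\ principle makes $\ORD$ Mahlo and provides a proper class of supercompact cardinals. The virtual counterparts of these are Schindler's \emph{remarkable} cardinals, about which we need to know only that they are $\Sigma_2$-reflecting (see \cite[theorem 1.3]{WilA}). The analogy led Bagaria, Gitman and Schindler to the following question.

\begin{question}
Does the generic \Vopenka\ scheme imply that there are arbitrarily large remarkable cardinals?
\end{question}

Gitman and Hamkins \cite{GH} showed that it does not even provide one.

\begin{maintheorem*}[Gitman and Hamkins]
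If $\ZFC$ is consistent with the existence of $0^\sharp$, then the following theories are consistent.
\begin{enumerate}
\item $\GBC$, the generic \Vopenka\ principle, and ``$\ORD$ is not Mahlo.''
\item $\ZFC$, the generic \Vopenka\ scheme, and ``some class club, $\Delta_2$-definable without parameters, contains no regular cardinal.''
\end{enumerate}
In a model of the second theory, $\ORD$ is neither definably Mahlo nor $\Delta_2$-Mahlo, and no cardinal is $\Sigma_2$-reflecting or remarkable.
\end{maintheorem*}

The original proof adds a club to $L$ by class forcing and then codes it into the continuum function. Most of the work goes into building generic objects that are invariant under an embedding of $L$. Wilson \cite[theorem 3.5]{WilA} found a simpler proof, which also identifies the consistency strength of (2) as that of a proper class of $\omega$-\Erdos\ cardinals. He codes a rank initial segment of the universe into a structure with indiscernibles, collapses their Skolem hull, shifts them, and transfers the resulting embedding back by absoluteness and elementarity. This yields weakly virtually $A$-extendible cardinals, and hence the generic \Vopenka\ principle by \cite[theorem 7]{GH}. The variant in \cite[lemmas 2.3 and 2.4]{WilB} omits the extendible cardinals but uses the same construction. Wilson then truncates $L$ at the least inaccessible limit of $\omega$-\Erdos\ cardinals, if there is one.

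We keep the truncation, but we do not look for large cardinals inside the model. We work instead with the length at which a sequence of structures is guaranteed to admit a virtual embedding. To see that such a length exists in $L$, one applies an embedding $j:L\to L$ to the least counterexample. Being such a length is a $\Pi_1$ property, and so these lengths already define the required club. No partition relation, Skolem hull or generic class has to be constructed.

The ingredients have precedents. Embeddings of $L$ with a fixed point above the critical point, and their action on $L$-least objects, are used in \cite[proposition 5 and lemma 11.1]{GH}. Bounds on families without virtual embeddings go back to Shelah \cite{She} and to Eklof and Shelah \cite{ES}, who obtain them from an $\omega$-\Erdos\ cardinal and report a proof by indiscernibles due to Schimmerling. The contribution here is to obtain the bounds directly and to carry out the truncation with the bounds themselves.

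The whole proof is contained in sections \ref{sec:virtual}--\ref{sec:model}, and one model serves for both statements. The last two sections are supplements. Section \ref{sec:forcing} recovers the class-forcing form in which the results are proved in \cite{GH}, and section \ref{sec:weaken} replaces $0^\sharp$ with Wilson's weaker hypothesis.

\section{Virtual embeddings}\label{sec:virtual}

Languages are sets and structures are nonempty. For structures $M$ and $N$ in the same language, let $P(M,N)$ be the set of finite partial elementary maps from $M$ to $N$. These are the finite partial functions $p$ such that every tuple $\vec a$ from $\dom p$ has the same type in $M$ as $p(\vec a)$ has in $N$.

\begin{definition}
An \emph{obstruction} for $(M,N)$ is a function $\rho:P(M,N)\to\ORD$ such that every $p\in P(M,N)$ has a \emph{witness}, meaning an element $a\in M$ for which
$$\rho(q)<\rho(p)\quad\text{whenever }p\subseteq q\in P(M,N)\text{ and }a\in\dom q.$$
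\end{definition}

Since satisfaction and the formation of the set of finite subsets are $\Delta_1$, being an obstruction is a $\Delta_1$ property. In particular, it is absolute between transitive models of $\ZFC$. The next lemma is a form of the folklore absoluteness of virtual embeddings. An obstruction plays the role of the ordinal game values in the embedding game of \cite{BGS}; compare \cite[section 3]{WilB}.

\begin{lemma}\label{lem:obstruction}
$M$ virtually embeds into $N$ if and only if there is no obstruction for $(M,N)$.
\end{lemma}

\begin{proof}
Suppose that $\rho$ is an obstruction and that $e:M\to N$ is elementary, in $V$ or in a forcing extension. Choose a finite $p\subseteq e$ with $\rho(p)$ least, and let $a$ be a witness for $p$. Then $p\cup\{(a,e(a))\}$ has a smaller value, a contradiction.

Conversely, suppose that there is no obstruction. Delete elements of $P(M,N)$ one at a time, by transfinite recursion. At stage $\xi$, look for a remaining $p$ and an $a\in M$ such that no remaining $q\supseteq p$ has $a$ in its domain. If there is such a $p$, delete one and put $\rho(p)=\xi$; otherwise stop. If everything were deleted, then $\rho$ would be an obstruction. So we stop with a nonempty set $Q$. Order $Q$ by reverse inclusion. Because the process stopped, for each $a\in M$ the conditions defined at $a$ are dense in $Q$. The union of a generic filter on $Q$ is therefore an elementary embedding of $M$ into $N$.
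\end{proof}

\section{Bounds for the generic \Vopenka\ principle}\label{sec:bounds}

Call a language a \emph{$\lambda$-language} if its nonlogical symbols are ordinals below $\lambda$. Up to renaming, every language is a $\lambda$-language for some $\lambda$.

\begin{definition}
An ordinal $\theta$ is a \emph{bound} for an ordinal $\lambda$ if for every sequence $\la M_\alpha\mid\alpha<\theta\ra$ of structures in a common $\lambda$-language, there are $\alpha<\beta<\theta$ such that $M_\alpha$ virtually embeds into $M_\beta$. The \emph{bounding principle} $\B$ is the assertion that every ordinal has a bound.
\end{definition}

By lemma \ref{lem:obstruction}, $\theta$ fails to be a bound for $\lambda$ exactly when there exist such a sequence and a system of obstructions, one for each pair $\alpha<\beta<\theta$. Thus ``$\theta$ is a bound for $\lambda$'' is equivalent in $\ZFC$ to a $\Pi_1$ formula, and we take $\B$ to be written with that formula. Although $\B$ is a single first-order sentence, it takes care of all classes.

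\begin{proposition}\label{prop:gvp}
In $\GBC$, the principle $\B$ implies the generic \Vopenka\ principle.
\end{proposition}

\begin{proof}
Given a proper class of structures in a $\lambda$-language, let $\theta$ be a bound for $\lambda$ and apply the definition to a $\theta$-sequence of distinct members of the class.
\end{proof}

We use one standard consequence of the existence of $0^\sharp$ (see \cite[chapter 18]{Jech}): every uncountable cardinal $\kappa$ is the critical point of an elementary embedding $j:L\to L$ that fixes some ordinal $\theta>\kappa$. Namely, if $\kappa=\iota_0<\iota_1<\cdots<\iota_\omega=\theta$ are consecutive Silver indiscernibles, then $j$ is induced by sending $\iota_n$ to $\iota_{n+1}$ for $n<\omega$ and fixing the other indiscernibles.

\begin{theorem}\label{th:L}
If $0^\sharp$ exists, then $L\models\B$.
\end{theorem}

\begin{proof}
Given $\lambda$, take $j:L\to L$ with critical point $\kappa>\lambda$ and a fixed point $\theta>\kappa$. Suppose that $\theta$ is not a bound for $\lambda$ in $L$, and let $\la M_\alpha\mid\alpha<\theta\ra$ be the $L$-least counterexample. This sequence is definable in $L$ from $\lambda$ and $\theta$, so $j$ fixes it, and hence $j(M_\kappa)=M_{j(\kappa)}$. Since $j$ also fixes every formula of the language,
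$$j\restrict M_\kappa:M_\kappa\to M_{j(\kappa)}$$
is an elementary embedding. But $\kappa<j(\kappa)<\theta$, so by lemma \ref{lem:obstruction} in $L$, there is an obstruction for this pair. It remains an obstruction in $V$, contradicting lemma \ref{lem:obstruction} there.
\end{proof}

\section{A model in which the ordinals are not $\Delta_2$-Mahlo}\label{sec:model}

Let $C$ be the class of cardinals $\delta=\beth_\delta$ such that $V_\delta\models\B$.

\begin{lemma}\label{lem:club}
The class $C$ is $\Delta_2$-definable without parameters. If $\B$ holds, then $C$ is closed and unbounded.
\end{lemma}

\begin{proof}
An ordinal $\delta>\omega$ is in $C$ just in case for some, or equivalently every, set $x$ with $x=V_\delta$, there is a bijection of $x$ with $\delta$ and $x\models\B$. Since $x=V_\delta$ is $\Pi_1$ and the rest is $\Sigma_1$, this gives both a $\Sigma_2$ and a $\Pi_2$ definition.

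If $\delta=\beth_\delta$, then $V_\delta=H_\delta\prec_{\Sigma_1}V$ by L\'evy's absoluteness theorem, and so $V_\delta$ is correct about bounds. Thus $C$ consists of those $\beth$-fixed points $\delta$ such that every $\lambda<\delta$ has a bound below $\delta$. Under $\B$, these form a club.
\end{proof}

\begin{theorem}\label{th:cut}
Assume $\ZFC+\B$. Then either $V$ itself or some $V_\delta$ with $\delta$ inaccessible satisfies $\ZFC+\B+{}$``$C$ contains no regular cardinal.''
\end{theorem}

\begin{proof}
If $C$ has a regular element, let $\delta$ be the least. Then $\delta$ is inaccessible and $V_\delta\models\ZFC+\B$. This model is correct about regularity, and its version of $C$ is $C\cap\delta$.
\end{proof}

\begin{proof}[Proof of the main theorem]
Assume that $0^\sharp$ exists. By theorem \ref{th:L}, we may apply theorem \ref{th:cut} inside $L$. The resulting model satisfies $V=L$, so with its definable classes it satisfies $\GBC$. The generic \Vopenka\ principle, and with it the scheme, holds there by proposition \ref{prop:gvp}. By lemma \ref{lem:club}, its class $C$, which contains no regular cardinal, is a parameter-free $\Delta_2$ club. So the model satisfies both (1) and (2).

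For the last assertion, work in any model of (2), with $D$ the given club, and suppose that $V_\kappa\prec_{\Sigma_2}V$. For each $\alpha<\kappa$, the $\Sigma_2$ statement that $D$ has an element above $\alpha$ reflects to $V_\kappa$. So $D$ is unbounded in $\kappa$, whence $\kappa\in D$ and $\kappa$ is not regular. Thus no cardinal is $\Sigma_2$-reflecting, and so none is remarkable.
\end{proof}

\section{The class-forcing models}\label{sec:forcing}

Theorems 11 and 12 of \cite{GH} produce their models as class-forcing extensions of $L$. This form of the result also follows from $\B$, and no embedding needs to be lifted.

\begin{theorem}
Suppose that $L\models\B$, as is the case if $0^\sharp$ exists. There are class-forcing notions $\p$ and $\p*\dot\q$, definable in $L$, such that every $L$-generic extension by $\p$ satisfies theory (1) of the main theorem, and every $L$-generic extension by $\p*\dot\q$ satisfies both (1) and (2).
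\end{theorem}

\begin{proof}
Let $\p$ consist of the closed sets of ordinals without regular cardinals, under end-extension. This standard forcing preserves $\GBC$, adds no sets, and adds a class club $D$ avoiding the regular cardinals \cite{Ham}. As the sets are unchanged, $\B$ still holds, and proposition \ref{prop:gvp} gives (1).

Next let $E=D\cap C^L$, and let $G$ be generic for the Easton product $\q$ of the posets $\mathrm{Add}(\gamma^+,\gamma^{+++})$ for $\gamma\in E$. By Easton's theorem \cite{Eas}, this preserves $\GBC$ and cofinalities, and $E$ becomes the class of limit cardinals $\gamma$ with $2^{\gamma^+}>\gamma^{++}$. That condition can be checked in $V_{\gamma+\omega}$, so it is $\Delta_2$ without parameters. It remains to verify $\B$ in $L[G]$.

Given $\lambda$, choose consecutive elements $\gamma<\delta$ of $E$ above $\lambda$. Factor $\q$ as $\q_0\times\q_1$, where $\q_0\in L$ is the product over $E\cap(\gamma+1)$ and $\q_1$ is ${\leq}\delta$-closed. Then $\nu=|\q_0|$ satisfies $\lambda<\nu<\delta$. Since $\delta\in C^L$, some $\theta<\delta$ is a bound for $\nu$ in $L$.

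We claim that $\theta$ is a bound for $\lambda$ in the $\q_0$-extension $L[G_0]$. Let $\la M_\alpha\mid\alpha<\theta\ra$ be a sequence there of structures in a $\lambda$-language. We may assume that all their domains are contained in one ordinal $\mu$. Fix a name for the sequence. In $L$, let $N_\alpha$ be the structure on $\mu$ having, for each $q\in\q_0$, each $n<\omega$ and each finite string $\varphi$ of logical symbols and ordinals below $\lambda$, the relation
$$\{\,\vec a\in\mu^n\mid q\Vdash\text{``$\vec a$ lies in $\dot M_\alpha$ and satisfies $\varphi$ there''}\,\}.$$
There are $\nu$ many relations, so for some $\alpha<\beta$, a forcing in $L$ adds an embedding $e:N_\alpha\to N_\beta$. Perform that forcing over $L[G_0]$. If $M_\alpha\models\varphi(\vec a)$, then some $q\in G_0$ forces this, and the same $q$ forces that $e(\vec a)$ lies in $\dot M_\beta$ and satisfies $\varphi$. So $e$ restricts to an elementary embedding of $M_\alpha$ into $M_\beta$, proving the claim.

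By Easton's lemma, $L[G_0]$ and $L[G]$ have the same $H_\delta$, and this is $\Sigma_1$-elementary in both. Being a bound is $\Pi_1$, so $\theta$ is a bound for $\lambda$ in $L[G]$.
\end{proof}

\section{How much of $0^\sharp$ is needed?}\label{sec:weaken}

We used $0^\sharp$ only to get a model of $\B$, and a partition relation will do this as well. Recall that $\theta\to(\omega)^{<\omega}_\mu$ means that for every coloring of the finite subsets of $\theta$ with $\mu$ colors, there is an infinite set on whose finite subsets the color depends only on size. There is a proper class of $\omega$-\Erdos\ cardinals just in case every $\mu$ has such a $\theta$ (see \cite[section 1]{WilA}).

The next proposition is essentially due to Shelah \cite{She}; see also \cite{ES}. The proof is an adaptation of Wilson's game-theoretic argument for labeled trees \cite{WilC}, with obstructions in place of winning strategies. Stringing strategies together in this way is a familiar device in the theory of better quasi-orders; see \cite{Peq}.

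\begin{proposition}\label{prop:erdos}
If $\lambda$ is an infinite cardinal and $\theta\to(\omega)^{<\omega}_{2^\lambda}$, then $\theta$ is a bound for $\lambda$.
\end{proposition}

\begin{proof}
Suppose that $\la M_\alpha\mid\alpha<\theta\ra$ is a counterexample, and fix obstructions $\rho_{\alpha\beta}$ for $(M_\alpha,M_\beta)$ whenever $\alpha<\beta$. For $\alpha_0<\cdots<\alpha_n<\theta$, we define an $n$-tuple $t(\alpha_0,\ldots,\alpha_n)$ from $M_{\alpha_0}$ by recursion on $n$, starting with the empty tuple. To obtain $t(\alpha_0,\ldots,\alpha_{n+1})$, consider the coordinatewise assignment
\begin{equation}\tag{$*$}
t(\alpha_0,\ldots,\alpha_n)\mapsto t(\alpha_1,\ldots,\alpha_{n+1}).
\end{equation}
If it belongs to $P(M_{\alpha_0},M_{\alpha_1})$, append to $t(\alpha_0,\ldots,\alpha_n)$ a witness for it with respect to $\rho_{\alpha_0\alpha_1}$. Otherwise append any element of $M_{\alpha_0}$.

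Color $\{\alpha_0,\ldots,\alpha_n\}$ by the type of $t(\alpha_0,\ldots,\alpha_n)$ in $M_{\alpha_0}$. There are at most $2^\lambda$ colors, so there is a homogeneous sequence $\alpha_0<\alpha_1<\cdots$. Along this sequence, the two sides of $(*)$ always have the same type, and so $(*)$ defines a map $p_n\in P(M_{\alpha_0},M_{\alpha_1})$ for every $n$. By construction, $p_{n+1}$ extends $p_n$ and is defined at a witness for $p_n$. The ordinals $\rho_{\alpha_0\alpha_1}(p_n)$ therefore decrease forever, which is impossible.
\end{proof}

\begin{corollary}[Wilson \cite{WilA}]
Both theories of the main theorem are consistent relative to a proper class of $\omega$-\Erdos\ cardinals.
\end{corollary}

\begin{proof}
Proposition \ref{prop:erdos} and theorem \ref{th:cut} give the consistency of $\ZFC+\B+{}$``$C$ contains no regular cardinal.'' We may replace $\ZFC$ by $\GBC$, which is conservative over it \cite{Fel}. Now apply proposition \ref{prop:gvp} and lemma \ref{lem:club}.
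\end{proof}

For the second theory no weaker hypothesis suffices, by \cite[theorem 3.5]{WilA}.

\end{document}
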